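\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{mathrsfs}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\def\ep{\varepsilon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\cuA{\mathcal{A}}
\def\cuC{\mathcal{C}}
\def\cuQ{\mathcal{Q}}
\def\val{\mathrm{v}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
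\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Rational points and a Brauer group of order $4$]{Rational points and weak approximation on quartic del Pezzo surfaces with a Brauer group of order $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every quartic del Pezzo surface over $\Q$ with a Brauer group of order $4$ lies in a two-parameter family of twists, almost all of which have a Brauer group of order $4$ and no conic fibration. We show that in each such family almost all everywhere locally soluble members have a rational point. The proof uses the recent $2$-converse theorem for elliptic curves. It assumes neither Schinzel's hypothesis nor the finiteness of Tate--Shafarevich groups.

We also show that every everywhere locally soluble quartic del Pezzo surface with a Brauer group of order $4$, over a number field of odd class number, fails weak approximation, and that at most one of its Brauer classes obstructs the Hasse principle. Lyczak and Sarapin proved this for a subfamily over $\Q$. An example shows that the condition on the field cannot be dropped.
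\end{abstract}

\maketitle

\section{Introduction}

A quadratic form over a number field is isotropic once it is isotropic over every completion. Birch and Swinnerton-Dyer \cite{BSD} found that the corresponding statement is false for a pair of forms in five variables, even when the pair defines a smooth surface $X\subseteq\PP^4$. Such a surface is a \textit{quartic del Pezzo surface}. Their example is accounted for by the obstruction of Manin \cite{Manin}, which comes from the inclusions
\[
X(k)\subseteq X(\A_k)^{\Br}\subseteq X(\A_k).
\]
Colliot-Th\'el\`ene and Sansuc \cite{CTSansuc} conjectured that $X(k)$ is dense in $X(\A_k)^{\Br}$. Salberger and Skorobogatov \cite{SS} proved this when $X(k)\ne\emptyset$, so the difficulty lies in finding the first rational point.

The group $\Br X/\Br_0X$ has order $1$, $2$ or $4$ \cite{SD93}. For many surfaces with a group of order $1$ or $2$ the conjecture follows from Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups, by work of Wittenberg \cite{Wit} and of V\'arilly-Alvarado and Viray \cite{VAV}. Morgan and Skorobogatov \cite{MoSk} removed Schinzel's hypothesis in several cases of order $1$. Using a new theorem of OpenAI \cite{OA} on elliptic curves, Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk26} have obtained the first unconditional results in Picard rank $1$. These concern surfaces over $\Q$ with a pencil of genus one curves that satisfies the Condition (D) of \cite{CTSSD} and has all its singular fibres over rational points.

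The case of order $4$ was studied by Lyczak and Sarapin \cite{LS}. They proved that such a surface has a rational point if it has a conic fibration. They also proved that, in the absence of a rational point, its Brauer group is not vertical for any projection from a plane. This prevents a direct use of the methods above, and they left open the existence of points when there is no conic fibration. Our first result produces points on almost all surfaces in each of a collection of families which exhausts the case of order $4$ over $\Q$.

\begin{thm}[Prop.~\ref{pro:normalform}, Thm.~\ref{thm:HP}]\label{thm:intro1}
Let $D$ be a non-zero integer, let $E=\Q[\sqrt D]$ be the corresponding quadratic \'etale algebra, and let $a_0,a_1,a_2\in E^\times$ be pairwise non-proportional over $\Q$. For $\xi\in E^\times$ consider the quartic del Pezzo surface
\[
X_\xi\colon\quad a_0x_0^2+a_1x_1^2+a_2x_2^2=\xi\,(u+v\sqrt D)^2 .
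\]
\begin{enumerate}
\item[(a)] Order the $\xi\in\Z[\sqrt D]$ by height. A positive proportion of the $X_\xi$ are everywhere locally soluble, and $100\%$ of these have a rational point.
\item[(b)] Every quartic del Pezzo surface over $\Q$ with a Brauer group of order $4$ is isomorphic to $X_1$ for suitable $D,a_0,a_1,a_2$. For such a choice, $100\%$ of the $X_\xi$ have a Brauer group of order $4$ and no conic fibration.
\end{enumerate}
\end{thm}

The proof applies Swinnerton-Dyer's method \cite{SD95,CTSSD} to the curves $(u:v)=\text{constant}$. We carry out the descent on the two-parameter family of all such curves, with $\xi$ varying, and there the classes responsible for the failure of Condition (D) do not appear. Averaging over $\xi$ then takes the place of Schinzel's hypothesis, an idea due to Skorobogatov and Sofos \cite{SkSo}. The Selmer group still depends on Legendre symbols between large primes, which no congruence condition controls. We show that these symbols can be prevented from varying with $(u,v)$.

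Our second result has no exceptional set.

\begin{thm}[Thm.~\ref{thm:WA}]\label{thm:intro2}
Let $k$ be a number field of odd class number, for instance $\Q$. Let $X/k$ be an everywhere locally soluble quartic del Pezzo surface with $\#\Br X/\Br_0X=4$. Then there is a Brauer--Manin obstruction to weak approximation on $X$, and $X(\A_k)^{\cuQ}=\emptyset$ for at most one $\cuQ\in\Br X/\Br_0X$.
\end{thm}

In \cite[Thm.~1.3]{LS} this is shown, by a case analysis, for those surfaces over $\Q$ which have equations $y^2-px^2=q_0(u,v)$, $z^2-px^2=q_1(u,v)$ with $p$ an odd prime and $q_0,q_1$ split. Related local calculations were made by Dalawat \cite{Dal} for Ch\^atelet surfaces and by Bright \cite{Bright} for varieties reducing to cones. Our argument treats all reduction types and all residue characteristics at once. The examples in \cite{LS} show that one class can obstruct. Some condition on $k$ is needed.

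\begin{thm}[Thm.~\ref{thm:example}]
Over $\Q(\sqrt5,\sqrt{-17})$ there is a quartic del Pezzo surface with a Brauer group of order $4$ which has a rational point and satisfies weak approximation.
\end{thm}

We do not prove the conjecture of Colliot-Th\'el\`ene and Sansuc for every surface with a Brauer group of order $4$: the method says nothing about a set of $\xi$ of density zero. The preprints \cite{OA,CTSk26} are used only in the proof of Theorem~\ref{thm:intro1}(a).

\section{Preliminaries}

Throughout, $k$ is a number field. The index $j$ is read modulo $3$, and Hilbert symbols $(a,b)_v$ take values in $\{\pm1\}$.

\subsection*{The Brauer--Manin obstruction}

For a smooth projective $k$-variety $X$, let $\Br_0X$ be the image of $\Br k$ in $\Br X$. A class $\cuQ\in\Br X$ defines locally constant maps $\inv_v\cuQ\colon X(k_v)\to\Q/\Z$, and $X(\A_k)^{\cuQ}$ is the set on which their sum vanishes. Following \cite{LS}, for $\cuQ$ of order $2$ we call $\inv_v\cuQ$ \textit{surjective} if it takes two values. If this happens at some place and $X(\A_k)\neq\emptyset$, then
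\begin{equation}\label{eq:proper}
\emptyset\ne X(\A_k)^{\cuQ}\subsetneq X(\A_k).
\end{equation}

\subsection*{Quartic del Pezzo surfaces}

An intersection $X$ of two quadrics in $\PP^4$ is a smooth surface precisely when the singular members of the pencil form a reduced subscheme $\mathscr S\subseteq\PP^1$ of degree $5$. The form $Q_T$ attached to $T\in\mathscr S$ then has rank $4$. Its determinant modulo the radical is a square class $\ep_T$ of the residue field of $T$. The ten geometric pencils of conics on $X$ come from the rulings of the singular quadrics. So a conic fibration over $k$ requires a point $T\in\mathscr S(k)$ with $\ep_T$ a square.

\begin{pro}[{\cite[\S4.1]{VAV}}]\label{pro:VAV}
The group $\Br X/\Br_0X$ has order $4$ if and only if there are three points $T_0,T_1,T_2\in\mathscr S(k)$ whose invariants $\ep_{T_j}$ equal one non-trivial square class $\ep$. Suppose this holds and $X(\A_k)\neq\emptyset$. Let $h_j=0$ be the tangent hyperplane to $Q_{T_j}$ at a smooth $k$-point. Then the non-trivial classes are represented by
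\[
\cuA_j=(\ep,h_{j+1}/h_{j+2}),\qquad j=0,1,2.
\]
\end{pro}

Let $K/k$ be an extension in which $\ep$ is not a square. If $h_j'=0$ is a different tangent hyperplane at a smooth $K$-point, then $Q_{T_j}$ is proportional to $h_jh_j'-c(y^2-\ep z^2)$ for some $c\in K^\times$ and linear forms $y,z$. Hence replacing $h_j$ by $h_j'$ changes these classes only by elements of $\Br K$.

\subsection*{Elliptic curves and primes}

We quote two results. The first is a consequence of the $2$-converse theorem \cite{OA}.

\begin{thm}[{\cite[Cor.~1.3(ii)]{CTSk26}}]\label{thm:converse}
Let $J/\Q$ be an elliptic curve with $J[2]\subseteq J(\Q)$ and $\dim_{\F_2}\Sel_2J\le3$. Then every everywhere locally soluble $2$-covering of $J$ has a rational point.
\end{thm}

The second is Bienvenu's uniform version of the theorem of Green, Tao and Ziegler on linear forms in primes.

\begin{thm}[\cite{Bie}]\label{thm:Bie}
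Fix $t$ and $B$. Let $\psi_1,\dots,\psi_t\colon\Z^2\to\Z$ be affine-linear forms with coefficients $O(\log^BN)$ whose linear parts are pairwise independent. Let $\mathcal K\subseteq[-N,N]^2$ be a convex set of volume $\gg N^2$ on which they are positive. Suppose that none of the numbers
\[
\beta_p=\Bigl(\frac p{p-1}\Bigr)^t\,\frac{\#\{x\in\F_p^2\mid \psi_1(x)\cdots\psi_t(x)\neq0\}}{p^2}
\]
is zero. Then, uniformly in these data as $N\to\infty$,
\[
\sum_{x\in\mathcal K\cap\Z^2}\prod_i\Lambda(\psi_i(x))=(1+o(1))\vol(\mathcal K)\prod_p\beta_p .
\]
\end{thm}

\section{A Brauer group of order $4$}

Let $E=k[\sqrt D]$, meaning $k[Z]/(Z^2-D)$, where $D\in k^\times$ may be a square. Write $\lambda=\re\lambda+\sqrt D\im\lambda$ for $\lambda\in E$, and let $\bar\lambda$ and $\Nm\lambda$ be its conjugate and norm. Take $a_0,a_1,a_2\in E^\times$, pairwise non-proportional over $k$. For $\xi\in E^\times$ define $X_\xi\subseteq\PP(k^3\oplus E)$ by
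\begin{equation}\label{eq:X}
a_0x_0^2+a_1x_1^2+a_2x_2^2=\xi w^2,\qquad w\in E.
\end{equation}
Up to isomorphism it depends only on the class of $\xi$ modulo squares.

Choose $n_j\in k^\times$ with $\sum n_ja_j=0$, scaled so that $n_0n_1n_2$ is a square. Put
\[
c_j=n_j\bar a_j,\qquad \kappa=\im(c_0\bar c_1)\neq0,\qquad m_j(\lambda)=\im(c_j\lambda)/\kappa .
\]
Since $\sum c_j=0$, we have $\sum m_j=0$ and
\begin{equation}\label{eq:mvalues}
m_j(a_j)=0,\qquad m_j(a_{j+1})=1/n_{j+1},\qquad m_j(a_{j+2})=-1/n_{j+2}.
\end{equation}
So $X_\xi$ is cut out by any two of the equations
\begin{equation}\label{eq:three}
\frac{x_{j+1}^2}{n_{j+1}}-\frac{x_{j+2}^2}{n_{j+2}}=m_j(\xi w^2),\qquad j=0,1,2.
\end{equation}

\begin{pro}\label{pro:normalform}
\
\begin{enumerate}
\item[(a)] Each $X_\xi$ is a quartic del Pezzo surface. Its singular quadrics are the three in \eqref{eq:three}, with invariants $n_j\Nm(a_j\xi)$, and one for each homomorphism $\sigma\colon E\to\bar k$, with invariant $-\sigma(a_0a_1a_2\xi)$.
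\item[(b)] Every quartic del Pezzo surface with $\#\mathscr S(k)\geq3$ is isomorphic to some $X_1$.
\item[(c)] If $X_1$ has a Brauer group of order $4$, then $E$ and the $a_j$ can be chosen so that $n_j\Nm a_j$ lies in the class $\ep$ for all $j$. In that case $X_\xi$ has a Brauer group of order $4$ whenever $\ep\Nm\xi$ is not a square.
\end{enumerate}
\end{pro}

\begin{proof}
The members of the pencil arise by applying linear forms on $E$ to \eqref{eq:X}. The binary form $w\mapsto\im(\mu w^2)$ has determinant $-\Nm\mu$. So a member is singular exactly when the linear form kills some $a_j$ or is proportional to some $\sigma$. These five members are distinct, and their invariants are as stated. This proves (a).

For (b), the vertices of three rational singular quadrics are orthogonal, for the whole pencil, to each other and to the span $V$ of the other two vertices. The space $V$ is defined over $k$. Let $B_0,B_1$ be bilinear forms spanning the pencil, with $B_0$ non-degenerate. On $V$ we have $B_1(w,w')=B_0(\vartheta w,w')$ for a self-adjoint operator $\vartheta$ with distinct eigenvalues. Then $E=k[\vartheta]$ is \'etale, $V\cong E$, and $B_i(w,w')=\phi_i(ww')$ for a basis $\phi_0,\phi_1$ of the dual of $E$. Therefore the two equations of the surface combine to \eqref{eq:X} with $\xi=1$. The $a_j$ are invertible and pairwise non-proportional because the five singular members are distinct.

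For (c), apply this construction to the three points of Proposition~\ref{pro:VAV} and use (a).
\end{proof}

For $k=\Q$, the $\xi\in\Z[\sqrt D]$ for which $\Nm\xi$ lies in a given square class have density zero. When $D$ is a square, the same is true with $\sigma(\xi)$ in place of $\Nm\xi$. This gives Theorem~\ref{thm:intro1}(b).

\begin{rema}
In the situation of (c), the discriminants of the three binary forms $m_j(\xi w^2)$ have product $\ep\Nm\xi$ modulo squares. When this is not a square, the singular fibres of the pencil $(x:w)\mapsto w\in\PP(E)$ are therefore not all rational, as they are required to be in \cite{CTSk26}.
\end{rema}

\section{The Hasse principle in a family}

In this section $k=\Q$ and $D\in\Z$. Put $\OO=\Z[\sqrt D]$, $\OO_p=\OO\otimes\Z_p$ and $E_v=E\otimes\Q_v$. Densities in $\OO$ are taken with respect to $\|\xi\|=\max(|\re\xi|,|\im\xi|)$, and ``almost all'' means all outside a set of density zero.

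\begin{thm}\label{thm:HP}
The set of $\xi\in\OO\cap E^\times$ with $X_\xi(\A_\Q)\ne\emptyset$ has a positive density. For almost all $\xi$ in this set $X_\xi(\Q)\neq\emptyset$.
\end{thm}

Let $S$ be a finite set of places containing $\infty,2,3,5$. We take it so large that $D$, $\kappa$ and the $n_j$ are $S$-units and $c_j\in\OO_p^\times$ for $p\notin S$. For such $p$, by \eqref{eq:mvalues}, the map $\lambda\mapsto m(\lambda)=(m_j(\lambda))_j$ identifies $\OO_p$ with the triples in $\Z_p^3$ of sum zero. Moreover
\begin{equation}\label{eq:modp}
p\mid m_j(\lambda)\quad\Longrightarrow\quad
\lambda\equiv\frac{\re(c_j\lambda)}{c_j},\quad m_{j+2}(\lambda)\equiv\frac{\re(c_j\lambda)}{\Nm c_j}\pmod p .
\end{equation}
Call $\lambda\in E^\times$ \textit{primitive} if $\lambda\in\OO_p\setminus p\OO_p$ for all $p\notin S$. The theorem follows from the next statement.

\begin{pro}\label{pro:main}
For almost all primitive $\xi\in\OO$ such that $X_\xi(\Q_v)\neq\emptyset$ for every $v\in S$, we have $X_\xi(\Q)\ne\emptyset$.
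\end{pro}

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
Solubility over $\Q_v$ depends only on the class of $\xi$ in the finite group $E_v^\times/E_v^{\times2}$, and it holds for at least one class. So the $\xi$ which are soluble at all places of $S$ have a density $d_S>0$. The primitive ones among them have density $d_S\prod_{p\notin S}(1-p^{-2})>0$. By Proposition~\ref{pro:main}, the upper and lower densities of both $\{\xi\mid X_\xi(\Q)\ne\emptyset\}$ and $\{\xi\mid X_\xi(\A_\Q)\ne\emptyset\}$ lie between these two numbers. Now let $S$ grow.
\end{proof}

\subsection{The curves}

Let $m=(m_0,m_1,m_2)$ have non-zero entries and sum zero. Consider the genus one curve
\[
Y_m\colon\quad \frac{x_{j+1}^2}{n_{j+1}}-\frac{x_{j+2}^2}{n_{j+2}}=m_jz^2,\qquad j=0,1,2.
\]
If $m=m(\xi w^2)$, then $(x:z)\mapsto(x:zw)$ maps $Y_m$ to $X_\xi$. Choose $e_j$ with $e_{j+2}-e_{j+1}=m_j$, and let $J_m$ be the elliptic curve $y^2=\prod(x-e_j)$. As usual we identify $\mathrm H^1(F,J_m[2])$ with the group of triples in $F^\times/F^{\times2}$ of product $1$, the Kummer map being given by $(x-e_j)_j$. Then $Y_m$ is the $2$-covering of class $\zeta=(n_0,n_1,n_2)$.

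Let $W_v$ be the Kummer image of $J_m(\Q_v)$. It is isotropic for the local Tate pairing
\[
\langle u,u'\rangle_v=(u_j,u'_{j+1})_v\,(u_{j+1},u'_j)_v ,
\]
where the right-hand side does not depend on $j$. The group $W_v$ is locally constant in $m$, because its order does not depend on $m$ and the solubility of a given covering is an open condition.

Call $m\in\Q^3$ \textit{squarefree} if $m\in\Z_p^3$ and $\val_p(m_0m_1m_2)\le1$ for all $p\notin S$. For such $m$ and $p\notin S$, the group $W_p$ consists of the unramified classes if $p\nmid m_0m_1m_2$, and
\begin{equation}\label{eq:Wp}
W_p=\{u\mid u_j\,m_{j+2}^{\val_p(u_{j+1})}\in\Q_p^{\times2}\}\qquad\text{if }p\mid m_j.
\end{equation}
Indeed, both sides of \eqref{eq:Wp} have order $4$, and the reduction is of type $I_2$. A point on the identity component has $u_{j+1}=u_{j+2}$ of even valuation. The point $(e_{j+1},0)$ lies on the other component, and has $u_j=m_{j+2}$ and $\val_p(u_{j+1})$ odd.

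The Selmer group will depend on the vector of signs $s(m)$ given by
\[
s_j(m)=\prod_{p\notin S,\ p\mid m_j}\leg{m_{j+2}}p .
\]
To control it, put
\[
[\mu]=\prod_{p\notin S,\ p\mid\im\mu}\leg{\re\mu}p^{\val_p(\im\mu)}
\]
for primitive $\mu$ with $\im\mu\neq0$. For $\Z[i]$ this is essentially the Jacobi--Kubota symbol of \cite{FI}, and the next lemma is an analogue of the multiplier rule proved there.

\begin{lem}\label{lem:spin}
Let $\mu=r+s\sqrt D$ and $\mu'=\mu(x+y\sqrt D)^2$ be primitive, with $\im\mu$ and $\im\mu'$ non-zero. Let $F=\Q[\rho]/(\rho^2-\Nm\mu)$. If $\ell=x+y(r+\rho)/s$ is a square in $F\otimes\Q_v$ for all $v\in S$, then $[\mu']=[\mu]$.
\end{lem}

\begin{proof}
Put $\gamma_\pm=r\pm\rho$ and $\gamma'_\pm=\re\mu'\pm\rho'$, where $\rho'=\rho(x^2-Dy^2)$ is a square root of $\Nm\mu'$. Then
\[
\gamma_+\gamma_-=Ds^2,\qquad \gamma'_\pm=\gamma_\pm(x+y\gamma_\mp/s)^2 .
\]
In particular $\gamma'_-=\gamma_-\ell^2$, and $\ell$ is invertible.

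Let $\mathfrak p$ be a prime of $F$ above $p\notin S$. As $\mu$ is primitive, $\mathfrak p$ divides at most one of $\gamma_\pm$, so both have even valuation. Hence $2\gamma_+$ defines an unramified quadratic character at $\mathfrak p$. Let $\psi(\mathfrak p)$ be its value at a uniformiser. We have $\mathfrak p\mid\gamma_-$ exactly when $p\mid s$ and $\rho\equiv r\bmod\mathfrak p$. Each $p\mid s$ splits in $F$ and has exactly one such $\mathfrak p$ above it. At this prime $\val_{\mathfrak p}(\gamma_-)=2\val_p(s)$ and $2\gamma_+\equiv4r$. Therefore
\[
[\mu]=\prod_{\mathfrak p}\psi(\mathfrak p)^{\val_{\mathfrak p}(\gamma_-)/2}.
\]
The same formula holds for $\mu'$, with the same $\psi$ because $\gamma'_+/\gamma_+$ is a square. So $[\mu][\mu']=\prod_{\mathfrak p}(2\gamma_+,\ell)_{\mathfrak p}$, the product being over the primes not above $S$. This is $1$ by Hilbert reciprocity.
\end{proof}

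A \textit{box} over $S$ is a product $\Xi=\prod_{v\in S}\Xi_v$, where $\Xi_\infty\subseteq E_\infty^\times$ is a non-empty open convex cone and each $\Xi_p\subseteq\OO_p\cap E_p^\times$ is a coset of some $p^e\OO_p$. For $\xi\in\OO$ we write $\xi\in\Xi$ if $\xi$ lies in every $\Xi_v$.

\begin{lem}\label{lem:boxes}
For $v\in S$ let $\xi_v\in E_v^\times$ satisfy $X_{\xi_v}(\Q_v)\neq\emptyset$, with $\xi_p\in\OO_p$ at the finite places. There are boxes $\Xi\ni(\xi_v)$ and $\Omega$ with the following properties, where $m=m(\xi w^2)$.
\begin{enumerate}
\item[(i)] On $\Xi_v\times\Omega_v$ the $m_j$ are non-zero, with constant square class and, for finite $v$, constant valuation. The group $W_v$ is constant there and contains $\zeta$.
\item[(ii)] For fixed $\xi\in\OO$ in $\Xi$, the vector $s(m)$ is the same for all $w\in\OO$ in $\Omega$ such that $m$ is squarefree.
\end{enumerate}
\end{lem}

\begin{proof}
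The $\Q_v$-points of $X_{\xi_v}$ are Zariski dense. So one of them has $w$-coordinate $w_v\in E_v^\times$ with all $m_j(\xi_vw_v^2)\neq0$, and we scale $w_p$ into $\OO_p$. Then (i) holds for all small boxes around $(\xi_v)$ and $(w_v)$.

If $m$ is squarefree then $c_j\xi w^2$ is primitive. By \eqref{eq:modp} and reciprocity,
\[
s_j(m)=[c_j\xi w^2]\prod_{v\in S}(\Nm c_j,m_j)_v .
\]
The last product is constant by (i). Given two values $w,w'$, apply Lemma~\ref{lem:spin} with $\mu=c_j\xi w^2$ and $x+y\sqrt D=w'/w$. On small boxes $(r+\rho)/s$ is bounded at the places above $S$. The quotient $w'/w$ is as close as we like to $1$, up to a positive real factor at infinity. So $\ell$ is a local square, and (ii) follows.
\end{proof}

\subsection{The descent}

Fix boxes as in Lemma~\ref{lem:boxes}. The argument below is Swinnerton-Dyer's \cite{SD95,CTSSD}, arranged so that all auxiliary primes are chosen in one step.

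Regard the $m_j$ as symbols, and put $\omega_0=(1,m_0,m_0)$, $\omega_1=(m_1,1,m_1)$, $\omega_2=(m_2,m_2,1)$. Let $G$ be the finite group of formal products
\[
u=d\,\omega_0^{\beta_0}\omega_1^{\beta_1}\omega_2^{\beta_2},\qquad\beta_j\in\Z/2\Z,
\]
where $d=(d_0,d_1,d_2)$ is a triple of $S$-units modulo squares with product $1$. Put $|u|=\sum\beta_j$ and $b_j(u)=(-1)^{\beta_{j+1}}d_j$. Suppose $m$ is squarefree and $p\notin S$ divides $m_j$. Then $m_{j+1}\equiv-m_{j+2}\bmod p$. So by \eqref{eq:Wp} the value $u(m)$ lies in $W_p$ if and only if
\begin{equation}\label{eq:chi}
\chi_p(u):=\leg{b_j(u)}p\leg{m_{j+2}}p^{|u|}
\end{equation}
equals $1$. The formula for the pairing also gives
\begin{equation}\label{eq:pair}
\langle u(m),u'\rangle_p=\chi_p(u)^{\val_p(u'_{j+1})}\qquad\text{for }u'\in W_p .
\end{equation}

The Kummer images of the points of order $2$ are $(-m_1m_2,-m_2,m_1)=(-1,-1,1)\omega_1\omega_2$ and its cyclic permutations. They have $|u|=0$ and all $b_j(u)=1$. Let $G_0\subseteq G$ be generated by these and $\zeta$, so that $\dim G_0\le3$. For $s\in\{\pm1\}^3$ define
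\[
\Sigma_s=\Bigl\{u\in G\Bigm| u(m)\in W_v\text{ for }v\in S,\quad s_j^{|u|}\prod_{v\in S}(b_j(u),m_j)_v=1\text{ for all }j\Bigr\}.
\]
By Lemma~\ref{lem:boxes}(i) this group depends only on $s$ and the boxes.

It contains $G_0$. Indeed, for $v\in S$ the curve $Y_m$ has a $\Q_v$-point with $z\ne0$. So $n_{j+1}m_j$ is a norm from $\Q_v[\sqrt{n_j}]$, and
\begin{equation}\label{eq:zeta}
\prod_{v\in S}(n_j,m_j)_v=\prod_{v\in S}(n_j,n_{j+1})_v=1 .
\end{equation}

\begin{defi}
A \textit{labelled prime} is a prime $q\notin S$ together with an index $j=j(q)$ such that $\leg{n_j}q=1$ and a sign $\sigma(q)$. Its character is $u\mapsto\leg{b_j(u)}q\sigma(q)^{|u|}$. An \textit{$s$-set} is a finite set $\Pi$ of distinct labelled primes whose characters form a basis of the dual of $\Sigma_s/G_0$. A triple $m$ has \textit{type} $\Pi$ if
\[
m_j=(S\text{-unit})\cdot p_j\prod_{q\in\Pi,\ j(q)=j}q
\]
for distinct primes $p_0,p_1,p_2\notin S\cup\Pi$, and $\leg{m_{j(q)+2}}q=\sigma(q)$ for all $q\in\Pi$.
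\end{defi}

\begin{lem}\label{lem:ssets}
For every $s$ there is an $s$-set which avoids any given finite set of primes.
\end{lem}

\begin{proof}
By Dirichlet's theorem, the character of a labelled prime is shared by infinitely many labelled primes. So it suffices to show that the common kernel of these characters on $G$ is $G_0$. Clearly it contains $G_0$. Let $u$ be in the kernel. Varying $\sigma(q)$ gives $|u|=0$, so after multiplying by a torsion class we may assume $u=d$. Varying $q$ gives $d_j\in\{1,n_j\}$ for each $j$. Then $d$ or $d\zeta$ has two trivial entries, and so is trivial.
\end{proof}

\begin{lem}\label{lem:selmer}
Let $\xi\in\Xi$ and $w\in\Omega$. If $m=m(\xi w^2)$ has type $\Pi$ for an $s$-set $\Pi$, and $s(m)=s$, then $Y_m(\Q)\neq\emptyset$.
\end{lem}

\begin{proof}
For $q\in\Pi$ the character of $q$ is the $\chi_q$ of \eqref{eq:chi}. By reciprocity, every $u\in G$ satisfies
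\begin{equation}\label{eq:rec}
\chi_{p_j}(u)\prod_{j(q)=j}\chi_q(u)=s_j^{|u|}\prod_{v\in S}(b_j(u),m_j)_v .
\end{equation}
With \eqref{eq:zeta} this gives $\chi_{p_j}(\zeta)=1$. Hence $\zeta\in\Sel_2J_m$.

Let $u'\in\Sel_2J_m$. Take $q\in\Pi$ and put $j=j(q)$. There is a $u\in\Sigma_s$ with $\chi_q(u)=-1$ on which the characters of the other primes of $\Pi$ are trivial. By \eqref{eq:rec}, the class $u(m)$ lies in $W_v$ for all $v$ other than $q$ and $p_j$, and $\chi_{p_j}(u)=-1$. The product of the $\langle u(m),u'\rangle_v$ over all places is $1$. So \eqref{eq:pair} yields
\[
\val_q(u'_{j+1})\equiv\val_{p_j}(u'_{j+1})\pmod2 .
\]
Thus $u'_{j+1}$ has valuation of the same parity at all primes outside $S$ dividing $m_j$. By \eqref{eq:Wp}, $u'_j$ has even valuation at these primes. It follows that $u'=u''(m)$ for some $u''\in G$. All the $\chi_p(u'')$ are $1$. So $u''\in\Sigma_s$ by \eqref{eq:rec}, and then $u''\in G_0$ since $\Pi$ is an $s$-set. Therefore $\dim\Sel_2J_m\le3$, and Theorem~\ref{thm:converse} applies.
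\end{proof}

\subsection{Prime values}

\begin{lem}\label{lem:primes}
Let $S'\supseteq S$ be finite. Let $\Xi'$ and $\Omega'$ be boxes over $S'$ on which each $m_j(\xi w^2)$ is non-zero, with constant sign and constant valuation at each prime of $S'$. For almost all primitive $\xi\in\Xi'$ there is a $w\in\OO$ in $\Omega'$ such that $m_j(\xi w^2)=(S'\text{-unit})\cdot p_j$ for distinct primes $p_0,p_1,p_2\notin S'$.
\end{lem}

\begin{proof}
We consider $\|\xi\|\le H$. Call a quantity \textit{small} if it is at most $(\log H)^{O(1)}$ in size. Let $e\geq1$ be such that both boxes are unions of classes modulo $p^e$ at each prime $p\in S'$. Put
\[
y=\log\log H,\qquad R=\lceil\log^4H\rceil,\qquad M=\prod_{p\in S'}p^e\prod_{p\le y,\ p\notin S'}p .
\]
Then $M$ is small. We treat each class $\xi_0+M\OO$ containing a primitive element of $\Xi'$ separately. All estimates are uniform in the class.

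For $p\notin S'$ dividing $M$, the three quadratic forms $w\mapsto m_j(\xi_0w^2)$ are non-zero modulo $p$. They have at most $6<p+1$ zeros in $\PP^1(\F_p)$. So there is a class $w_0+M\OO$, contained in $\Omega'_p$ for $p\in S'$, on which they are units at all these primes.

We choose small elements $w_1,\dots,w_R\in(w_0+M\OO)\cap\Omega'_\infty$ with two properties: none is divisible by a prime $p\nmid M$, and the $3R$ elements $c_jw_r^2$ are pairwise non-proportional over $\Q$. To see that this is possible, put $Z=M^2R$. There are $\gg Z^2$ candidates with $\|w\|\le MZ$. The number divisible by some $p\nmid M$ is
\[
\ll\sum_{y<p\le MZ}(Z/p+1)^2=o(Z^2).
\]
The earlier choices exclude $O(R)$ lines through the origin, which contain $O(RZ)=o(Z^2)$ candidates.

Let $\nu_j$ be the $S'$-unit with the same sign and the same valuations in $S'$ as $m_j(\xi w^2)$. The functions
\[
\psi_{j,r}(\xi)=m_j(\xi w_r^2)/\nu_j
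\]
are positive on $\Xi'_\infty$, and on $\xi_0+M\OO$ they take integer values prime to $M$. Writing $\xi=\xi_0+Mx$ with $\xi_0$ small, they become affine-linear forms in $x\in\Z^2$ with small coefficients and pairwise independent linear parts.

Apply Theorem~\ref{thm:Bie} to any $t\le6$ of them. For $p\mid M$ we have $\beta_p=(p/(p-1))^t$. For $p\nmid M$ we have $p>y$, and each form is non-constant modulo $p$ because $\OO/p\OO$ is reduced. So $\beta_p=1+O(1/p)$, and $\beta_p=1+O(1/p^2)$ unless $p$ divides one of the $2\times2$ minors of the linear parts. These minors are small and non-zero, so only $O(y/\log y)$ primes $p>y$ divide them. Hence
\[
\prod_p\beta_p=(1+o(1))\,(M/\phi(M))^t .
\]

Let $\mathbb E$ denote the average over $\xi\in(\xi_0+M\OO)\cap\Xi'_\infty$ with $\|\xi\|\le H$, and put
\[
F_r(\xi)=\prod_{j}\frac{\phi(M)}M\Lambda(\psi_{j,r}(\xi)).
\]
We have shown that $\mathbb EF_r=1+o(1)$ and $\mathbb EF_rF_{r'}=1+o(1)$ for $r\ne r'$. Also $\mathbb EF_r^2\ll\log^3H$. Therefore
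\[
\mathbb E\Bigl(\frac1R\sum_rF_r-1\Bigr)^2=o(1).
\]
So some $F_r(\xi)$ is non-zero for all but a proportion $o(1)$ of the $\xi$. Finally, only $H^{3/2}(\log H)^{O(1)}$ values of $\xi$ make some $\psi_{j,r}(\xi)$ a proper prime power or make two of them equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Let $\delta>0$. Consider the $(\xi_v)$ as in Lemma~\ref{lem:boxes} with $|\Nm\xi_p|_p\ge\delta$ for the primes $p\in S$ and $|\Nm\xi_\infty|\ge\delta\|\xi_\infty\|^2$. Up to positive scaling at infinity they form a compact set, since square classes are closed in $E_v^\times$. So finitely many of the boxes $\Xi$ cover them. The $\xi\in\OO$ which violate one of these inequalities have upper density tending to $0$ with $\delta$. It is therefore enough to treat one pair of boxes $\Xi,\Omega$.

For a labelled prime $q$ with $j=j(q)$, choose $\lambda_q\in\OO_q$ with $\val_q(m_j(\lambda_q))=1$ and $\leg{m_{j+2}(\lambda_q)}q=\sigma(q)$. It is a unit by \eqref{eq:modp}. Say that $\xi$ \textit{fits} an $s$-set $\Pi$ if $\xi\in\lambda_q\OO_q^{\times2}$ for all $q\in\Pi$. This is a congruence condition of density at least $9^{-\dim G}$.

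If $\xi$ fits $\Pi$, we can solve $\xi w^2\equiv\lambda_q\bmod q^2$ for each $q\in\Pi$. Split the $\xi$ into classes modulo the $q^2$, and apply Lemma~\ref{lem:primes} with $S'=S\cup\Pi$. It follows that for almost all primitive $\xi\in\Xi$ which fit $\Pi$ there is a $w\in\Omega$ such that $m(\xi w^2)$ has type $\Pi$.

By Lemma~\ref{lem:ssets} there are $n$ pairwise disjoint $s$-sets, for any $n$. The $\xi$ which fit none of them have density at most $(1-9^{-\dim G})^n$. Letting $n\to\infty$, we see that almost all primitive $\xi\in\Xi$ have the following property: for each of the eight vectors $s$ there is a $w_s\in\Omega$ such that $m(\xi w_s^2)$ has the type of some $s$-set.

Fix such a $\xi$. By Lemma~\ref{lem:boxes}(ii), the eight triples $m(\xi w_s^2)$ all have the same vector of signs $s^*$. So Lemma~\ref{lem:selmer} applies to $w_{s^*}$, and gives a rational point on $X_\xi$.
\end{proof}

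\section{Weak approximation and simultaneous obstructions}

Now $k$ is any number field, and $X/k$ is an everywhere locally soluble quartic del Pezzo surface with $\#\Br X/\Br_0X=4$. We keep the notation $T_j$, $\ep$, $\cuA_j$ of Proposition~\ref{pro:VAV}. A real place which becomes complex counts as ramified.

\begin{thm}\label{thm:WA}
Suppose that $k(\sqrt\ep)/k$ is ramified at some place, which is always the case if $k$ has odd class number. Then $X(\A_k)^{\Br}\neq X(\A_k)$, and at most one of $\cuA_0,\cuA_1,\cuA_2$ obstructs the Hasse principle.
\end{thm}

In view of \eqref{eq:proper}, it suffices to prove the following local statement.

\begin{pro}\label{pro:local}
If $v$ ramifies in $k(\sqrt\ep)$, then at least two of the maps $\inv_v\cuA_j$ are surjective.
\end{pro}

Put $K=k_v$. We first pass to a conic bundle over $K$. Choose $P\in X(K)$ on none of the sixteen lines. Take coordinates $(x:y_0:\dots:y_3)$ in which $P=(1:0:0:0:0)$ and $X$ is given by
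\[
Q=xy_0+A(y_0,\dots,y_3),\qquad \tilde Q=xy_1+\tilde A(y_0,\dots,y_3).
\]
Eliminate $x$ and put $(y_0,y_1)=(zs,zt)$. This shows that $X_K$ is birational to the bundle of conics
\[
\varphi_{s,t}(z,y_2,y_3):=(s\tilde A-tA)(zs,zt,y_2,y_3)=0
\]
over $\PP^1$. The form $s\tilde Q-tQ$ is the sum of $\varphi_{s,t}$ and a hyperbolic plane. So the singular fibres lie over $\mathscr S$, and the class $\cuC\in\Br K(\PP^1)$ of the generic fibre has residue $\ep_T$ at $T\in\mathscr S$ and no other residues.

The tangent hyperplane to $Q_{T_j}$ at $P$ is $\ell_j(y_0,y_1)=0$, where $\ell_j(s,t)$ is a linear form vanishing at $T_j$. Hence $\cuA_j=(\ep,\ell_{j+1}/\ell_{j+2})$ modulo $\Br K$. Let $K'/K$ be finite. By continuity, the values of $\cuA_j$ on $X(K')$ are, up to a constant, the values of $(\ep,\ell_{j+1}/\ell_{j+2})$ on
\[
B(K')=\{T\in\PP^1(K')\setminus\mathscr S\mid \cuC(T)=0\}.
\]
The next lemma uses the degree reduction of Colliot-Th\'el\`ene and Coray \cite{CTC}.

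\begin{lem}\label{lem:coray}
If $\cuA_j$ is constant on $X(K)$, then it is constant on $X(K')$ for every finite extension $K'/K$.
\end{lem}

\begin{proof}
Take $j=0$, and scale $\ell_1$ so that $(\ep,\ell_1/\ell_2)$ vanishes on $B(K)$. Write $\ell_i=\det(\,\cdot\,,\tau_i)$ with $\tau_i\in K^2$. For a binary form $g$ over $K$ with no zero on $\mathscr S$, put
\[
\beta(g)=(\ep,g(\tau_1)/g(\tau_2))_v .
\]
If $g$ is irreducible and defines the closed point $T$, then $\beta(g)$ is the invariant of $(\ep,\ell_1/\ell_2)$ at $T$. We claim that $\beta(g)=1$ whenever $\varphi_T$ is isotropic over $K(T)$. This suffices. Indeed, let $T\in B(K')$. If $[K':K(T)]$ is even, the invariant over $K'$ vanishes anyway. If it is odd, then $\varphi_T$ is isotropic over $K(T)$.

Let $\mathbf y=(z,y_2,y_3)$ be a triple of binary forms of degrees $(e-1,e,e)$, where $z=0$ if $e=0$. Then $\varphi(\mathbf y)$ is a binary form of degree $2e+1$. For $i=1,2$ the form $\varphi_{\tau_i}$ is, modulo its radical, similar to the norm form of $K(\sqrt\ep)$. So $\beta(\varphi(\mathbf y))$, when defined, depends neither on $\mathbf y$ nor on $e$. Since $P$ is on no line, $A$ and $\tilde A$ have no common zero with $y_0=y_1=0$. Hence for a general $\mathbf y$ with $e=0$ the linear form $\varphi(\mathbf y)$ vanishes at a point of $B(K)$. Thus $\beta(\varphi(\mathbf y))=1$ whenever it is defined.

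We prove the claim by induction on $n=\deg g$. The case $n=1$ is the hypothesis, so let $n\geq2$. The triples with $e=n-1$ form a space of dimension $3n-1>2n$. So there is a non-zero one whose value at $T$ lies on a given isotropic line. Any common factor of its entries has degree less than $n$, hence is prime to $g$, and we divide by it. As $\cuC\ne0$, the form $\varphi(\mathbf y)$ is non-zero. Therefore $\varphi(\mathbf y)=gg'$ with $\deg g'<n$.

The factors $g$ and $g'$ are coprime. So the factorisation persists under a small perturbation of $\mathbf y$, with $\beta(g)$ unchanged. We may thus assume that $g'$ has no zero on $\mathscr S$. The entries of $\mathbf y$ have no common zero, so $\varphi$ is isotropic over the residue field of each zero of $g'$. By induction $\beta(g')=1$, and hence $\beta(g)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:local}]
The three classes sum to zero, so it is enough to show that one of them is not constant. Choose an affine coordinate $t$ on $\PP^1_K$ in which $\{T_0,T_1,T_2\}=\{0,1,\infty\}$. Up to constants the classes are then $(\ep,t)$, $(\ep,t-1)$ and their sum.

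\medskip\noindent\textbf{Case 1: $v$ is real.} Here $\ep<0$, so $\cuC(t)$ changes value as $t$ passes each of $0,1,\infty$. These points cut $\PP^1(\R)$ into three arcs, and no arc has all three as endpoints. Thus $B(\R)$ meets two of the arcs. The signs of $t$ and $t-1$ distinguish them.

\medskip\noindent\textbf{Case 2: $v$ is finite.} Let $\mathfrak o$ be the ring of integers of $K$, with uniformiser $\pi$ and residue field $\F$. Let $K_n/K$ be unramified of degree $n$, with ring of integers $\mathfrak o_n$ and residue field $\F_n$. Besides $0,1,\infty$ the scheme $\mathscr S$ has only two geometric points. After permuting $0,1,\infty$ we may therefore assume:
\begin{equation}\label{eq:alone}
\text{no geometric point of $\mathscr S$ other than $0$ reduces to $0$.}
\end{equation}

Let $\theta$ run over the closed points of $\mathscr S_K\setminus\{\infty\}$, and let $\mathfrak o_\theta$ be the ring of integers of $K(\theta)$. Put $z_\theta(t)=t-\theta$ if $\theta\in\mathfrak o_\theta$, and $z_\theta(t)=1-t/\theta$ otherwise. Comparing residues on the affine line gives
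\[
\cuC=\cuC_0+\sum_\theta\Cor_{K(\theta)/K}(\ep_\theta,z_\theta(t))\qquad\text{with }\cuC_0\in\Br K .
\]
Let $U_n$ be the set of $t\in\mathfrak o_n$ whose reduction avoids that of $\mathscr S$. For $t\in U_n$ the element $z_\theta(t)$ is a unit of $\mathfrak o_\theta\otimes\mathfrak o_n$. The summand indexed by $\theta$ has invariant
\[
\psi_\theta(t)=(\ep_\theta,\Nm_{K_n/K}z_\theta(t))_{K(\theta)}\in\{\pm1\}.
\]
Put $\psi=\prod_\theta\psi_\theta$. Then $\cuC(t)=0$ exactly when $\psi(t)$ takes a certain value depending only on $n$. The invariants of $(\ep,t)$ and $(\ep,t-1)$ are $\psi_0(t)$ and $\psi_1(t)$.

\smallskip\textit{Step 1. There is a subgroup $\Gamma\subseteq\{\pm1\}^3$ such that, for all large $n$, the image of $(\psi,\psi_0,\psi_1)$ on $U_n$ is a coset of $\Gamma$.}

Take $N$ so large that each character $(\ep_\theta,\,\cdot\,)$ of $\mathfrak o_\theta^\times$ factors through $(\mathfrak o_\theta/\pi^N)^\times$. By Greenberg's construction \cite{Gre}, $U_n$ modulo $\pi^N$ is the set of $\F_n$-points of a non-empty open subset $\mathcal U$ of an affine space over $\F$. Likewise $((\mathfrak o_\theta\otimes\mathfrak o_n)/\pi^N)^\times$ is the group of $\F_n$-points of a connected commutative algebraic group $\mathcal G_\theta$, and $z_\theta$ comes from a morphism $\mathcal U\to\mathcal G_\theta$. The Lang isogeny of $\mathcal G_\theta$ is a Galois covering with group $\mathcal G_\theta(\F)$, in which the Frobenius element of an $\F_n$-point is its norm \cite{Lang}. So $\psi_\theta(t)$ is the value at the Frobenius of $t$ of a character of $\pi_1(\mathcal U)$. Let $\Gamma$ be the image of the geometric fundamental group. The assertion is now Chebotarev's theorem over finite fields.

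\smallskip\textit{Step 2. The map $(\psi_0,\psi_1)\colon\Gamma\to\{\pm1\}^2$ is onto.}

The extension $K_n(\sqrt\ep)/K_n$ is ramified. So $(\ep,\,\cdot\,)_{K_n}$ takes each of its values on half of $\mathfrak o_n^\times$, in the sense of Haar measure. Each of $t$, $t-1$ and $t/(t-1)$ maps $U_n$ onto the complement in $\mathfrak o_n^\times$ of a bounded number of residue classes. Hence for large $n$ none of $\psi_0$, $\psi_1$, $\psi_0\psi_1$ is constant on $U_n$.

\smallskip\textit{Step 3. The character $\psi$ is non-trivial on $\Gamma$.}

Let $g\in\mathfrak o[t]$ be monic of degree $n>2$, with irreducible reduction. It has a root in $U_n$. Up to a sign depending only on $n$, the value of $\psi$ at this root is
\[
\Psi(g)=\prod_\theta(\ep_\theta,g(\theta))_{K(\theta)} .
\]
Let $f\in\mathfrak o[t]$ be a primitive cubic whose roots are the points of $\mathscr S$ other than $0$ and $\infty$. By \eqref{eq:alone}, $f(0)$ is a unit. Choose $\eta\in\mathfrak o^\times$ with $(\ep,\eta)_v=-1$, and consider the polynomials
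\[
g_1=g+fh,\qquad h\in\mathfrak o[t],\quad\deg h\le n-4,\quad g_1(0)=\eta\,g(0).
\]
Their reductions are exactly the polynomials of degree $n$ which lie in one invertible class modulo $t\bar f$ and share their first $4-\deg\bar f$ coefficients with $\bar g$. For large $n$ one of these is irreducible, by Hayes's form of Dirichlet's theorem \cite{Hay}. For the corresponding $g_1$ we have $g_1(\theta)=g(\theta)$ whenever $\theta\ne0$. So $\Psi(g_1)=-\Psi(g)$, and $\psi$ is not constant on $U_n$.

\smallskip
Take $n$ large. By Steps 1 and 3, the image of $U_n\cap B(K_n)$ is a coset of the subgroup $\Gamma\cap\ker\psi$, which has index $2$ in $\Gamma$. By Step 2, $(\psi_0,\psi_1)$ is non-trivial on this subgroup. So some $\cuA_j$ is not constant on $X(K_n)$. By Lemma~\ref{lem:coray} it is not constant on $X(K)$.
\end{proof}

\section{Explicit examples}

\subsection{A family without conic fibrations}

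Take $D=-1$ and $(a_0,a_1,a_2)=(1,i,-2-2i)$, so that $(n_0,n_1,n_2)=(2,2,1)$.

\begin{exa}
For $\xi=a+bi\neq0$ the surface $X_\xi$ is
\[
\begin{cases}
x_0^2-2x_2^2=a(u^2-v^2)-2buv;\\
x_1^2-2x_2^2=b(u^2-v^2)+2auv.
\end{cases}
\]
Suppose $2(a^2+b^2)$ is not a square. By Proposition~\ref{pro:normalform} the surface has a Brauer group of order $4$ and no conic fibration. Combine Theorems~\ref{thm:HP} and~\ref{thm:WA} with the theorem of Salberger and Skorobogatov \cite{SS}. For almost all $(a,b)\in\Z^2$ for which the system is everywhere locally soluble, we obtain
\[
\emptyset\neq\overline{X_\xi(\Q)}=X_\xi(\A_\Q)^{\Br}\subsetneq X_\xi(\A_\Q).
\]
The same conclusion holds in every family of Theorem~\ref{thm:intro1}(b).
\end{exa}

\subsection{A surface satisfying weak approximation}

\begin{thm}\label{thm:example}
Let $k=\Q(\sqrt5,\sqrt{-17})$ and $\tau=(1+\sqrt5)/2$. The surface
\[
X\colon\begin{cases}
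x_0x_1-x_2x_3=0;\\
x_0^2+x_1^2-x_2^2-\tau^2x_3^2-\tau x_4^2=0
\end{cases}
\]
over $k$ has a Brauer group of order $4$, and $X(k)$ is non-empty and dense in $X(\A_k)$.
\end{thm}

\begin{proof}
Add $2\lambda$ times the first form to the second. The result has determinant $-\tau(1-\lambda^2)(\tau^2-\lambda^2)$. So $\mathscr S=\{\pm1,\pm\tau,\infty\}$. Using $\tau^2-1=\tau$, we find that the invariant at each of $\pm1,\pm\tau$ is $-\tau^2$. As $-1$ is not a square in $k$, Proposition~\ref{pro:VAV} applies with $\ep=-1$.

The elements $\tau$ and $\tau\pm1$ are units, so $X$ has good reduction at every odd prime. The invariant maps are constant at such primes \cite{CTSk13}. The archimedean places of $k$ are complex. At the places above $2$ the element $-1$ is a square, since $17\in\Q_2^{\times2}$, so the $\cuA_j$ vanish there. Thus all invariant maps are constant. The point $(1:0:1:0:0)$ lies in $X(k)$, so $X(\A_k)^{\Br}=X(\A_k)$. Density now follows from \cite{SS}.
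\end{proof}

\end{document}
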